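\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CX}{\mathcal X}
\newcommand{\II}{\mathscr I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Large deviations]{Large deviations for the stochastic Allen--Cahn equation from a law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Hairer and Weber for the renormalised stochastic Allen--Cahn equation in two and three dimensions. The noise has intensity $\sqrt\eps$ and any correlation length $\delta(\eps)\to0$, including $\delta=0$.

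The proof rests on an identity: a quotient of two differences of solutions solves an equation containing neither the noise nor the renormalisation constants. A Gronwall estimate for this equation, combined with Gaussian isoperimetry, reduces the theorem to the convergence in probability of two solutions to their deterministic limits. No large deviation principle for models or for Wiener chaos is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the small noise large deviation principle for
\begin{equation}\label{e:AC}
\partial_tu=\Delta u+m_{\eps,\delta}\,u-u^3+\sqrt\eps\,\xi_\delta,
\qquad m_{\eps,\delta}=C+3\eps C^{(1)}_\delta-9\eps^2C^{(2)}_\delta,
\end{equation}
on $[0,T]\times\T^d$, $d\in\{2,3\}$, with a fixed initial datum $u_0$. Here $\xi$ is space-time white noise and $\xi_\delta=\rho_\delta\star\xi$, where $\rho_\delta(t,x)=\delta^{-d-2}\rho(t/\delta^2,x/\delta)$ and $\rho$ is smooth, compactly supported and of integral one. The renormalisation constants $C^{(i)}_\delta$ are those of \cite{HW}. For $d=3$ they diverge like $\delta^{-1}$ and $|\log\delta|$. For $d=2$ the first diverges like $|\log\delta|$ and the second is zero. With this choice the solutions $u_{\eps,\delta}$ have a limit $u_{\eps,0}$ as $\delta\to0$, by \cite{DPD} for $d=2$ and \cite{Hai} for $d=3$.

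Large deviations for the one-dimensional equation go back to \cite{FJ}, and partial results for $d=2$ to \cite{JM}. Hairer and Weber \cite[Thm~4.4]{HW} proved that for any $\delta(\eps)\ge0$ tending to zero, $u_{\eps,\delta(\eps)}$ satisfies a large deviation principle with rate function
\begin{equation}\label{e:rate}
\II(u)=\frac12\int_0^T\!\!\int_{\T^d}\bigl(\partial_tu-\Delta u-Cu+u^3\bigr)^2\,dx\,dt .
\end{equation}
Their proof has three stages. They first establish a large deviation principle for Banach-valued Wiener chaos by finite-dimensional approximation. They then apply it to the renormalised model, which requires identifying the top chaos component of each tree. Finally they transfer it to the solution by a generalised contraction principle.

This theorem is an input to the study of the $\Phi^4_3$ measure in \cite{KM}. Another route to large deviations of models, through transportation inequalities, is taken in \cite{BHT}. Cerrai and Debussche \cite{CD} avoid models by using the weak convergence method of \cite{BDM}, but only in regimes where $\eps C^{(1)}_\delta\to0$, so that no renormalisation is needed.

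Our main result, Theorem~\ref{thm:main}, is the theorem of Hairer and Weber, with no restriction on the relation between $\delta$ and $\eps$. The proof compares three solutions of \eqref{e:AC}. Let $\bar u$ start from $u_0$, let $u_+$ start from $u_0+1$, and let $u$ start from $u_0$ with an additional forcing $h$. Then $\psi=u_+-\bar u$ is positive, and
\[
g=\frac{u-\bar u}{u_+-\bar u}
\]
solves
\begin{equation}\label{e:key}
(\partial_t-\Delta)g=2\nabla\log\psi\cdot\nabla g-3\bar u\psi\,(g^2-g)-\psi^2(g^3-g)+\frac h\psi .
\end{equation}
Both the noise and $m_{\eps,\delta}$ have cancelled. Moreover, every product in \eqref{e:key} remains classically well defined as $\delta\to0$. So if $(\bar u,\psi)$ is close to its deterministic counterpart, then $u$ is close to the deterministic solution forced by $h$, \emph{simultaneously for all $h$ in a ball of $L^2$}. For small $\eps$ this happens with probability at least $\frac12$. Gaussian isoperimetry then gives the upper bound, and the Cameron--Martin formula gives the lower bound.

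This argument replaces all three stages above, and functions in $L^2$ never have to be lifted to models. Like \cite{HW}, we quote the local solution theory of \cite{Hai}, by which $u_{\eps,0}$ is defined. Beyond the convergence $u_{\eps,\delta}\to u_{\eps,0}$, we use it only near zero noise, to show that $(\bar u,\psi)$ converges in probability. No rate, moment bound or tail estimate is required.

Several ideas are borrowed. Division by a positive solution is Doob's transform. For singular SPDEs, multiplicative transforms were used by Hairer and Labb\'e \cite{HL} and, closest to our argument, by Jagannath and Perkowski \cite{JP}, who reduce $\Phi^4_3$ to a classically well-posed equation of the same type as \eqref{e:key}. Their factor is the exponential of a stochastic tree, and further trees and commutator estimates are needed to define the coefficients. Assaad \cite{As} combines such factors with noise shifts and isoperimetry to bound moments of the linearised flow. The isoperimetric approach to Gaussian large deviations is that of \cite{Le90,BL,Le96}, and the comparison of a shifted equation with the controlled one is central to \cite{BDM,CD}. What appears to be new is the choice of a difference of two solutions as the factor, and the resulting reduction to a law of large numbers.

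\subsection{Structure of the article}
Section~\ref{s:sol} collects the facts about solutions that we need. Section~\ref{s:shift} proves \eqref{e:key} and the deterministic estimate that follows from it. The main theorem is stated and proved in Section~\ref{s:LDP}.

\section{Solution theory}\label{s:sol}

We fix $d\in\{2,3\}$, $T>0$, $C\in\R$ and exponents
\[
-\tfrac23<\eta<1-\tfrac d2,\qquad \max\{\tfrac12,-\eta\}<\beta<\tfrac23,\qquad \alpha=2-2\beta\in(\tfrac23,1).
\]
We write $\CC^s=B^s_{\infty,\infty}(\T^d)$, $H^s=H^s(\T^d)$, $L^qX=L^q([0,T],X)$ and $L^q_{t,x}=L^q([0,T]\times\T^d)$. The exponent $p=d/|\eta|$ satisfies $p>3$, and $p<6$ if $d=3$. Hence
\begin{equation}\label{e:embed}
H^1\subset L^p\subset\CC^\eta,\quad\text{and the first embedding is compact.}
\end{equation}
Set $\CL=\partial_t-\Delta$ and $Jf(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$. The energy estimate for the heat equation reads
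\begin{equation}\label{e:energy}
\|Jf\|_{L^\infty H^1}+\|Jf\|_{L^2H^2}+\|\partial_tJf\|_{L^2_{t,x}}\lesssim\|f\|_{L^2_{t,x}} .
\end{equation}

Fix $u_0\in\CC^\eta$. Let $E$ be the set of paths $u$ such that $u-e^{t\Delta}u_0$ belongs to $\CC([0,T],\CC^\eta)$ and vanishes at $t=0$. Distances in $E$ are measured by
\[
\|u\|=\sup_{t\le T}\|u(t)\|_{\CC^\eta}.
\]
If $u_0$ lies in the closure of the smooth functions, $E$ is the space of continuous $\CC^\eta$-valued paths starting at $u_0$. For other $u_0$ this formulation is needed, because $e^{t\Delta}u_0$ is itself discontinuous at $t=0$.

\subsection{Classical solutions}
For $m\in\R$ and smooth $f$, let $\Phi_m(u_0,f)$ be the solution of
\[
\CL u=mu-u^3+f,\qquad u(0)=u_0 .
\]
It is constructed by Picard iteration in the norm $\sup_tt^{-\eta/2}\|u(t)\|_{L^\infty}$, is smooth for $t>0$, and is global by the maximum principle. Since $|u|\lesssim t^{\eta/2}$ and $3\eta/2>-1$, it lies in $L^3_{t,x}$, and $u-e^{t\Delta}u_0$ is a continuous function vanishing at $t=0$. Two solutions $u,u'$ with the same $m$ and with forcings $f,f'$ satisfy
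\begin{equation}\label{e:diff}
\CL(u-u')=V(u-u')+f-f',\qquad V=m-u^2-uu'-u'^2,\qquad |V|\lesssim t^\eta .
\end{equation}

To $m\in\R$ and a smooth function $\zeta$ we associate the \emph{reference pair}
\[
\bar u=\Phi_m(u_0,\zeta),\qquad \psi=\Phi_m(u_0+1,\zeta)-\bar u .
\]
Then $\psi$ is continuous and $\psi(0)=1$. As $t^\eta$ is integrable, \eqref{e:diff} and the maximum principle bound $\psi$ above and below by positive constants. Duhamel's formula then gives
\begin{equation}\label{e:psi}
\|\psi(t)\|_{\CC^s}\lesssim1+t^{1+\eta-s/2},\qquad 0<s<2 ,
\end{equation}
and in particular $\psi\in L^\infty\CC^\alpha$. The constants in this subsection depend on $m$ and on the forcing.

We write $(\bar u_*,\psi_*)$ for the reference pair with $m=C$ and $\zeta=0$, and set
\begin{equation}\label{e:theta}
\theta(m,\zeta)=\|\bar u-\bar u_*\|+\|\psi-\psi_*\|_{L^\infty\CC^\alpha}.
\end{equation}

\subsection{The controlled equation}
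The following facts are standard. We include a proof because $u_0$ is a distribution.

\begin{lemma}\label{l:S}
For each $h\in L^2_{t,x}$ the equation $\CL u=Cu-u^3+h$ has exactly one distributional solution $S(h)$ in $E\cap L^3_{t,x}$. The function $v=S(h)-\bar u_*$ satisfies
\begin{equation}\label{e:v}
\bigl\|\,|v|^3+(1+\bar u_*^2)|v|\,\bigr\|_{L^2_{t,x}}\lesssim\|h\|_{L^2_{t,x}} .
\end{equation}
If $h_n\to h$ weakly in $L^2_{t,x}$, then $S(h_n)\to S(h)$ in $E$.
\end{lemma}

\begin{proof}
The difference of two solutions $u,u'$ is $w=Jf$, with $f=Cw-(u^3-u'^3)\in L^1_{t,x}$. Kato's inequality gives
\[
\|w(t)\|_{L^1}\le\int_0^t\!\!\int f\sgn w\le|C|\int_0^t\|w(s)\|_{L^1}\,ds ,
\]
so $w=0$.

For smooth $h$ we take $S(h)=\Phi_C(u_0,h)$. Then
\[
\CL v=(C-N)v+h,\qquad N=v^2+3\bar u_*v+3\bar u_*^2\ge\tfrac14v^2 .
\]
Testing with $v$ gives $\|v(t)\|_{L^2}\lesssim\sqrt t\,\|h\|_{L^2_{t,x}}$. Since $\bar u_*^2\lesssim t^\eta$, this bounds the second term in \eqref{e:v}. Testing with $v^3$ gives
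\[
\tfrac14\tfrac d{dt}\|v\|_{L^4}^4+\tfrac18\|v\|_{L^6}^6\le|C|\,\|v\|_{L^4}^4+2\|h\|_{L^2}^2 ,
\]
which bounds the first term by Gronwall's lemma.

Now let $h_n\to h$ weakly, and suppose that the $S(h_n)=\bar u_*+v_n$ exist and satisfy \eqref{e:v}. Then $\CL v_n$ is bounded in $L^2_{t,x}$. By \eqref{e:embed}, \eqref{e:energy} and Arzel\`a--Ascoli, $(v_n)$ is precompact in $\CC([0,T],L^p)$. So $(S(h_n))$ is precompact in $E\cap L^3_{t,x}$, and every limit point solves the equation with forcing $h$. Taking smooth $h_n\to h$ strongly proves existence and, by Fatou's lemma, \eqref{e:v}. Taking general $h_n$ and using uniqueness proves the last claim.
\end{proof}

\subsection{Renormalised solutions}
Regularity structures appear only in this subsection, and Proposition~\ref{p:LLN} is all that we retain from it. We quote three statements from \cite{Hai}, where $d=3$ is treated in Sections~9.4 and~10.5. For $d=2$ the same general theorems apply, and the stochastic input is the convergence of Wick powers \cite{DPD}.

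Put $\gamma=\frac54$ and $\nu=1-\frac d2-\kappa$, with $\kappa>0$ small, so that $\nu>\eta$ and $\gamma+2\nu>0$. Let $\CD^{\gamma,\sigma}_a$ be the space of modelled distributions on $\{t>0\}$ of order $\gamma$, with singularity exponent $\sigma$ at $t=0$ and values in a sector of regularity $a\le0$ \cite[Def.~6.2]{Hai}. It grows when $\sigma$ is lowered. Let $\CR$ be the reconstruction operator and $\CP$ the lift of $J$, so that $\CR\CP=J\CR$. Models are admissible and periodic, with the topology of \cite[Prop.~9.8]{Hai}.

\begin{itemize}
\item[(R1)] \cite[Prop.~9.5, Thm~10.22]{Hai} The renormalised model $Z_\delta$ built from $\xi_\delta$ and the constants $C^{(1)}_\delta,C^{(2)}_\delta$ converges in probability to a model $Z_0$ as $\delta\to0$.

\item[(R2)] \cite[Cor.~7.12, Props~9.8, 9.10]{Hai} For every model, the equation
\[
U=\CP(\Xi+CU-U^3)+e^{t\Delta}u_0
\]
has a unique maximal solution in $\CD^{\gamma,\eta}_\nu$. Its part of negative homogeneity is $\mathcal I(\Xi)$. If the existence time is finite, $\|\CR U(t)\|_{\CC^\eta}$ blows up at that time. On any shorter interval the solution exists for nearby models, and both $U$ and $\CR U$ depend continuously on the model, the latter in $\CC^\eta$ uniformly in time. For the model built from a smooth $\zeta$ and constants $c_1,c_2$ one has $\CR U=\Phi_{C+3c_1-9c_2}(u_0,\zeta)$.

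\item[(R3)] \cite[Props~6.9, 6.12, 6.16, Lem.~7.3]{Hai} The following operations are continuous, jointly with the model. If $\sigma_i\le a_i$, the product maps
\[
\CD^{\gamma_1,\sigma_1}_{a_1}\times\CD^{\gamma_2,\sigma_2}_{a_2}\to\CD^{(\gamma_1+a_2)\wedge(\gamma_2+a_1),\,\sigma_1+\sigma_2}_{a_1+a_2}.
\]
If $\gamma'>0$ and $-2<\sigma\le a$, then $\CP$ maps $\CD^{\gamma',\sigma}_a$ to $\CD^{\gamma,0}_0$, and $\CR$ maps it to the parabolic space-time H\"older space $\CC^\sigma_{\mathfrak s}$.
\end{itemize}

Let $Z_{\eps,\delta}$ be the model built from $\sqrt\eps\,\xi_\delta$ and the constants $\eps C^{(1)}_\delta,\eps^2C^{(2)}_\delta$. By its recursive definition, it is obtained from $Z_\delta$ by multiplying the value of each symbol containing $n$ copies of $\Xi$ by $\eps^{n/2}$. The same rule defines $Z_{\eps,0}$. As in \cite{HW}, $u_{\eps,\delta}$ is $\CR U$ for this model if the existence time exceeds $T$, and a cemetery state $\infty$ otherwise. For $\delta>0$ it equals $\Phi_{m_{\eps,\delta}}(u_0,\sqrt\eps\,\xi_\delta)$. We write $\mu$ for the law of $\xi$.

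\begin{proposition}\label{p:LLN}
\textup{(a)} For fixed $\eps>0$ and every closed bounded set $G\subset E$,
\[
\mu(u_{\eps,0}\in G)\ge\limsup_{\delta\downarrow0}\mu(u_{\eps,\delta}\in G).
\]
\textup{(b)} As $\eps,\delta\downarrow0$ jointly, $\theta(m_{\eps,\delta},\sqrt\eps\,\xi_\delta)\to0$ in probability.
\end{proposition}

\begin{proof}
(a) Choose $\delta_n\to0$ realising the upper limit and such that $Z_{\eps,\delta_n}\to Z_{\eps,0}$ almost surely. By (R2), either $u_{\eps,\delta_n}\to u_{\eps,0}$ in $E$ or $\|u_{\eps,\delta_n}\|\to\infty$. So $u_{\eps,0}\in G$ whenever $u_{\eps,\delta_n}\in G$ infinitely often, and Fatou's lemma applies.

(b) By (R1) and the scaling rule, $Z_{\eps,\delta}$ converges in probability to the model $Z_*$ built from $\zeta=0$ and $c_1=c_2=0$. The solutions for $Z_*$ are global. Let $U,U_+$ be the solutions with data $u_0,u_0+1$ for a model tending to $Z_*$. By (R2), $\CR U\to\bar u_*$ in $E$.

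It remains to treat $\Psi=U_+-U$, which satisfies
\begin{equation}\label{e:Psi}
\Psi=\mathbf 1+\CP(Q\Psi),\qquad Q=C-U_+^2-U_+U-U^2 .
\end{equation}
The terms $\mathcal I(\Xi)$ cancel in $\Psi$, so $\Psi$ converges in $\CD^{\gamma,-\beta}_0$. By (R3), $Q$ converges in $\CD^{\gamma+\nu,-2\beta}_{2\nu}$ and $Q\Psi$ in $\CD^{\gamma+2\nu,-3\beta}_{2\nu}$. Since $3\beta<2$, \eqref{e:Psi} shows that $\Psi$ in fact converges in $\CD^{\gamma,0}_0$. Hence $Q\Psi$ converges in $\CD^{\gamma+2\nu,-2\beta}_{2\nu}$, and $\CR(Q\Psi)$ in $\CC^{-2\beta}_{\mathfrak s}$. By the classical Schauder estimate, $\CR\Psi=1+J\CR(Q\Psi)$ converges to $\psi_*$ in $\CC^{2-2\beta}_{\mathfrak s}\subset L^\infty\CC^\alpha$.
\end{proof}

\section{Shifts of the noise}\label{s:shift}

This section is deterministic and concerns only classical solutions. Its result says that the single number $\theta(m,\zeta)$ controls the response to all forcings in a ball of $L^2$.

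\begin{theorem}\label{thm:shift}
For every $r>0$ there are $\theta_0,K>0$ with the following property. If $m\in\R$ and the smooth functions $\zeta,h$ satisfy $\theta(m,\zeta)\le\theta_0$ and $\|h\|_{L^2_{t,x}}\le r$, then
\[
\|\Phi_m(u_0,\zeta+h)-S(h)\|\le K\,\theta(m,\zeta).
\]
\end{theorem}

We first derive the identity announced in the introduction.

\begin{lemma}\label{l:key}
Let $(\bar u,\psi)$ be the reference pair of $(m,\zeta)$, let $h$ be smooth, and define $g$ by $\Phi_m(u_0,\zeta+h)=\bar u+\psi g$. Then $g\in\CC([0,T],H^{4/3})$, $g(0)=0$, and
\begin{equation}\label{e:g}
\CL g=F_b(g)+h/\psi,\qquad F_b(g)=b_1\cdot\nabla g-b_2(g^2-g)-b_3(g^3-g),
\end{equation}
where $b=(b_1,b_2,b_3)=(2\nabla\log\psi,\,3\bar u\psi,\,\psi^2)$.
\end{lemma}

\begin{proof}
Put $v=\psi g$. Subtracting the equation for $\bar u$ from those for $\bar u+v$ and $\bar u+\psi$ gives
\begin{align*}
\CL v&=(m-3\bar u^2)v-3\bar uv^2-v^3+h,\\
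\CL\psi&=(m-3\bar u^2)\psi-3\bar u\psi^2-\psi^3 .
\end{align*}
Insert these into the Leibniz rule $\psi\CL g=\CL v-g\CL\psi+2\nabla\psi\cdot\nabla g$. The terms containing $m-3\bar u^2$ cancel, and \eqref{e:g} follows.

The function $g$ is smooth for $t>0$, so only $t=0$ needs attention. By \eqref{e:diff} we have $|v|\lesssim t$, so $\CL v$ is bounded and $\|v(t)\|_{\CC^s}\lesssim t^{1-s/2}$ for $s\in(\frac43,2)$. Since $\psi$ is bounded above and below, \eqref{e:psi} gives
\[
\|g(t)\|_{H^{4/3}}\lesssim\|v(t)\|_{\CC^s}+\|v(t)\|_{L^\infty}\|\psi(t)\|_{\CC^s}\to0\qquad\text{as }t\to0 .\qedhere
\]
\end{proof}

To estimate $F_b$ we use three standard product bounds (see \cite[Ch.~2]{BCD}):
\begin{equation}\label{e:prod}
\begin{aligned}
\|fg\|_{\CC^\eta}&\lesssim\|f\|_{\CC^\eta}\|g\|_{\CC^\alpha}&&\text{since }\alpha+\eta>0,\\
\|fg\|_{H^{-s}}&\lesssim\|f\|_{\CC^{-\sigma}}\|g\|_{H^s}&&\text{for }0<\sigma<s,\\
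\|fg\|_{H^\beta}&\lesssim\|f\|_{H^1}\|g\|_{H^{4/3}}&&\text{since }\beta<\min\{1,\tfrac73-\tfrac d2\}.
\end{aligned}
\end{equation}
Set $|b|=\|b_1\|_{L^\infty\CC^{\alpha-1}}+\|b_2\|_{L^\infty\CC^\eta}+\|b_3\|_{L^\infty_{t,x}}$. At each time, and for all $g,g'\in H^{4/3}$,
\begin{equation}\label{e:Lip}
\|F_b(g)-F_b(g')\|_{H^{-\beta}}\lesssim|b|\,\bigl(1+\|g\|_{H^1}+\|g'\|_{H^1}\bigr)^2\|g-g'\|_{H^{4/3}} .
\end{equation}
Indeed, let $w=g-g'$. Using in turn $1-\alpha<\frac13$, $-\eta<\beta$ and $H^1\subset L^6$, we have
\begin{align*}
\|b_1\cdot\nabla w\|_{H^{-1/3}}&\lesssim|b|\,\|\nabla w\|_{H^{1/3}},\\
\|b_2(g+g'-1)w\|_{H^{-\beta}}&\lesssim|b|\,\|g+g'-1\|_{H^1}\|w\|_{H^{4/3}},\\
\|b_3(g^2+gg'+g'^2-1)w\|_{L^2}&\lesssim|b|\,(1+\|g\|_{H^1}+\|g'\|_{H^1})^2\|w\|_{H^1}.
\end{align*}

The last ingredient is a form of Gronwall's lemma. For $\tau\le T$ write
\[
[w]_\tau=\|w\|_{L^\infty([0,\tau],H^1)}+\|w\|_{L^6([0,\tau],H^{4/3})}.
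\]

\begin{lemma}\label{l:Gronwall}
Let $w\in\CC([0,\tau],H^{4/3})$ satisfy $w(0)=0$ and $\CL w=f_0+f_1+f_2$, where $\|f_0(t)\|_{H^{-\beta}}\le L\|w(t)\|_{H^{4/3}}$. Then
\[
[w]_\tau\lesssim\|f_1\|_{L^6([0,\tau],H^{-\beta})}+\|f_2\|_{L^2([0,\tau],L^2)},
\]
with a constant that depends on $L$ but not on $\tau\le T$.
\end{lemma}

\begin{proof}
We have $w=J(f_0+f_1+f_2)$. The term $[Jf_2]_\tau$ obeys the claimed bound, by \eqref{e:energy} and the interpolation inequality $\|\cdot\|_{H^{4/3}}^6\le\|\cdot\|_{H^1}^4\|\cdot\|_{H^2}^2$.

For $t\le T$, the norm of $e^{t\Delta}$ from $H^{-\beta}$ to $H^{4/3}$ is at most $k(t)=c\,t^{-2/3-\beta/2}$, which is integrable at $0$ because $\beta<\frac23$. Thus $n(t)=\|w(t)\|_{H^{4/3}}$ satisfies
\[
n\le k*\bigl(Ln+\|f_1\|_{H^{-\beta}}\bigr)+\|Jf_2\|_{H^{4/3}} .
\]
Choose $\Lambda>0$ with $L\int_0^\infty e^{-\Lambda t}k(t)\,dt\le\frac12$. Multiply by $e^{-\Lambda t}$, take $L^6$ norms, and absorb the term containing $Ln$ by Young's inequality. This bounds $n$ in $L^6$, and hence $f_0$ in $L^6([0,\tau],H^{-\beta})$.

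Finally, the norm of $e^{t\Delta}$ from $H^{-\beta}$ to $H^1$ is $O(t^{-(1+\beta)/2})$. This lies in $L^{6/5}([0,T])$, again because $\beta<\frac23$. H\"older's inequality therefore bounds $J(f_0+f_1)$ in $L^\infty([0,\tau],H^1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Constants in this proof may depend on $r$, but not on $m$, $\zeta$ or $h$. Write $\theta=\theta(m,\zeta)$. Let $g,b$ be as in Lemma~\ref{l:key}, and let $g_*,b_*$ be the same objects for $(m,\zeta)=(C,0)$. Thus $\psi_*g_*=S(h)-\bar u_*$ is the function $v$ of Lemma~\ref{l:S}. If $\theta_0$ is small, then $\psi\ge\frac12\min\psi_*>0$, and the first bound in \eqref{e:prod} gives
\begin{equation}\label{e:coeff}
|b-b_*|+\|1/\psi-1/\psi_*\|_{L^\infty_{t,x}}\lesssim\theta .
\end{equation}

We first bound $g_*$. In its equation \eqref{e:g}, take $f_0=b_{*1}\cdot\nabla g_*$ and $f_1=0$, and let $f_2$ be the sum of the remaining terms. Pointwise,
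\[
|f_2|\lesssim|v|^3+(1+\bar u_*^2)|v|+|h| .
\]
By \eqref{e:v} and Lemma~\ref{l:Gronwall}, $[g_*]_T\le M$ for some $M=M(r)$.

Let $\tau\le T$ be the largest time such that $w=g-g_*$ satisfies $\|w\|_{H^1}\le1$ on $[0,\tau]$. Since $F_b$ is linear in $b$,
\[
\CL w=\bigl(F_b(g)-F_b(g_*)\bigr)+F_{b-b_*}(g_*)+h\,(1/\psi-1/\psi_*).
\]
Call these three terms $f_0,f_1,f_2$. By \eqref{e:Lip}, \eqref{e:coeff} and $F_{b-b_*}(0)=0$, on $[0,\tau]$ we have
\[
\|f_0\|_{H^{-\beta}}\lesssim\|w\|_{H^{4/3}},\qquad
\|f_1\|_{H^{-\beta}}\lesssim\theta\|g_*\|_{H^{4/3}},\qquad
\|f_2\|_{L^2}\lesssim\theta\|h\|_{L^2}.
\]
Lemma~\ref{l:Gronwall} gives $[w]_\tau\lesssim\theta$. For $\theta_0$ small this implies $[w]_\tau<1$, so $\tau=T$ by continuity. Finally,
\[
\Phi_m(u_0,\zeta+h)-S(h)=(\bar u-\bar u_*)+\psi w+(\psi-\psi_*)g_* .
\]
The last two terms are $O(\theta)$ in $L^\infty L^p$, and the claim follows from \eqref{e:embed}.
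\end{proof}

\section{Large deviations for the renormalised equation}\label{s:LDP}

We realise $\mu$ on a weighted Sobolev space of distributions on $\R\times\T^d$. Its Cameron--Martin space is $\CH=L^2(\R\times\T^d)$, with norm $|\cdot|_\CH$ and closed balls $B_r$. For $\delta>0$ the classical solution $u_{\eps,\delta}$ is a Borel function defined for \emph{every} $\xi$, so shifting the noise raises no question of null sets.

We use two facts about Gaussian measures. Let $A=-A$ be a Borel set with $\mu(A)\ge\frac12$. Then for $R\ge0$ and $h\in\CH$,
\begin{equation}\label{e:Gauss}
\mu_*(A+B_R)\ge1-e^{-R^2/2},\qquad \mu(A+h)\ge\tfrac12e^{-|h|_\CH^2/2},
\end{equation}
where $\mu_*$ is inner measure. The first follows from the isoperimetric inequality of Borell and Sudakov--Tsirelson; see \cite{Bo} and \cite[Ch.~4]{Le96}. The second holds because, by the Cameron--Martin formula and symmetry,
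\[
\mu(A+h)=e^{-|h|_\CH^2/2}\int_A\cosh\langle\xi,h\rangle\,\mu(d\xi).
\]

For $h\in\CH$, let $S(h)$ be the solution forced by the restriction of $h$ to $[0,T]\times\T^d$, and put $h_\delta=\rho_\delta\star h$. The ball $B_r$ is weakly sequentially compact, and if $h^n\to h$ weakly and $\delta_n\to0$, then $h^n_{\delta_n}\to h$ weakly. So Lemma~\ref{l:S} shows that $S(B_r)$ is compact in $E$ and that
\begin{equation}\label{e:moll}
\lim_{\delta\to0}\sup_{h\in B_r}\|S(h_\delta)-S(h)\|=0 .
\end{equation}

In the next statement, both events are understood to exclude $u_{\eps,\delta}=\infty$.

\begin{proposition}\label{p:bounds}
For all $r,\lambda>0$ there is $\eps_0>0$ such that, for $\eps\in(0,\eps_0]$, $\delta\in[0,\eps_0]$ and $h\in B_r$,
\begin{align}
\mu\bigl(\dist(u_{\eps,\delta},S(B_r))\le\lambda\bigr)&\ge1-e^{-r^2/(2\eps)},\label{e:upper}\\
\mu\bigl(\|u_{\eps,\delta}-S(h)\|\le\lambda\bigr)&\ge\tfrac12e^{-|h|_\CH^2/(2\eps)}.\label{e:lower}
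\end{align}
\end{proposition}

\begin{proof}
Suppose first that $\delta>0$. Take $\theta_0,K$ from Theorem~\ref{thm:shift} for the radius $r\|\rho\|_{L^1}$, and set
\[
A=\Bigl\{\xi:\ \max_\pm\theta(m_{\eps,\delta},\pm\sqrt\eps\,\xi_\delta)\le\min\{\theta_0,\lambda/(2K)\}\Bigr\}.
\]
This set is symmetric. Choose $\eps_0$ so that, for $\eps,\delta\le\eps_0$, we have $\mu(A)\ge\frac12$ and the supremum in \eqref{e:moll} is at most $\lambda/2$. The first is possible by Proposition~\ref{p:LLN}(b). For every $\xi\in A$ and every $h\in B_r$, Theorem~\ref{thm:shift} then gives
\[
\bigl\|u_{\eps,\delta}(\xi+h/\sqrt\eps)-S(h)\bigr\|
=\bigl\|\Phi_{m_{\eps,\delta}}(u_0,\sqrt\eps\,\xi_\delta+h_\delta)-S(h)\bigr\|\le\lambda .
\]
So the event in \eqref{e:upper} contains $A+B_{r/\sqrt\eps}$, and the event in \eqref{e:lower} contains $A+h/\sqrt\eps$. Both bounds follow from \eqref{e:Gauss}.

Each event says that $u_{\eps,\delta}$ lies in a closed bounded subset of $E$ that does not depend on $\delta$. Proposition~\ref{p:LLN}(a) therefore extends the bounds to $\delta=0$.
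\end{proof}

Let $\CX=E\cup\{\infty\}$, with $\infty$ an isolated point. Define $\II(u)$ by \eqref{e:rate} if $u\in E\cap L^3_{t,x}$ and $\CL u-Cu+u^3\in L^2_{t,x}$. For all other $u\in\CX$ set $\II(u)=+\infty$.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $T>0$, $C\in\R$, $\eta\in(-\frac23,1-\frac d2)$ and $u_0\in\CC^\eta$. Let $\delta(\eps)\ge0$ tend to $0$ with $\eps$. Then $u_{\eps,\delta(\eps)}$ satisfies a large deviation principle in $\CX$ with rate $\eps$ and rate function $\II$. That is, $\II$ is not identically $+\infty$, its sublevel sets are compact, and for closed $G\subset\CX$ and open $O\subset\CX$,
\begin{align*}
\limsup_{\eps\to0}\eps\log\mu(u_{\eps,\delta(\eps)}\in G)&\le-\inf_G\II,\\
\liminf_{\eps\to0}\eps\log\mu(u_{\eps,\delta(\eps)}\in O)&\ge-\inf_O\II .
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:S}, $\II(u)$ is finite exactly when $u=S(h)$ for some $h\in L^2_{t,x}$. Extending $h$ by zero, we then have $\II(u)=\frac12|h|_\CH^2$. Hence $\{\II\le r^2/2\}=S(B_r)$, which is compact and nonempty.

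For the upper bound we may assume $\inf_G\II>0$. Take $r>0$ with $r^2/2<\inf_G\II$. Then $G$ is disjoint from the compact set $S(B_r)$, and hence from its closed $\lambda$-neighbourhood in $E$ for some $\lambda>0$. By \eqref{e:upper}, $\mu(u_{\eps,\delta(\eps)}\in G)\le e^{-r^2/(2\eps)}$ for small $\eps$. Now let $r^2/2$ increase to $\inf_G\II$.

For the lower bound, take $u\in O$ with $\II(u)<\infty$. The set $O$ contains a closed ball around $u$. By \eqref{e:lower}, $\mu(u_{\eps,\delta(\eps)}\in O)\ge\frac12e^{-\II(u)/\eps}$ for small $\eps$. Optimising over $u$ completes the proof.
\end{proof}

\begin{remark}
In \cite[Thm~4.4]{HW} the lower limit for $\eta$ is printed as $-\frac32$, with a reference back to the range in which the solutions were constructed. That range starts at $-\frac23$, and we have read the statement accordingly. For general data in $\CC^\eta$ with $\eta\le-\frac23$, even the deterministic equation is ill-posed \cite{COW}. For $u_0$ as in Theorem~\ref{thm:main}, the principle in the weaker topology of any $\CC^{\eta'}$, $\eta'<\eta$, follows by continuous embedding.
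\end{remark}

\begin{remark}
The same proof covers the equation without renormalisation \cite[Thm~4.7]{HW}. Theorem~\ref{thm:shift} holds for $\Phi_{m+c}(u_0,\zeta+h)$ with $\theta+|c|$ in place of $\theta$. Indeed, \eqref{e:g} acquires the term $c(\bar u/\psi+g)$, which is $O(|c|)$ in $H^{-\beta}$ on $[0,\tau]$ and can be added to $f_1$. The bounds on $v$ in Lemma~\ref{l:key} lose a factor $t^{\eta/2}$, which is harmless for $s\in(\frac43,2+\eta)$.

Suppose now that $\delta=\delta(\eps)>0$ tends to zero and $\eps C^{(1)}_\delta\to\ell<\infty$. Run the argument with $C-3\ell$ in place of $C$, and with $c=3\ell-3\eps C^{(1)}_\delta+9\eps^2C^{(2)}_\delta$, which tends to zero. It shows that $\Phi_C(u_0,\sqrt\eps\,\xi_\delta)$ satisfies the large deviation principle with $C-3\ell$ in place of $C$ in \eqref{e:rate}.
\end{remark}

\end{document}
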